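# The stable braid index conjecture and the growth of crossing number under twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_n$ be obtained from a knot $K$ by $n$ full twists about an unknotted circle, with wrapping number $\eta\ge2$ and winding number $\omega$. We prove that the braid index of $K_n$ is $|n|(\eta-\omega)/2+O(1)$. This is the Stable Braid Index Conjecture of Baker and Motegi, with bounded error. We also prove their Weak Stable Crossing Number Conjecture: the crossing number always grows linearly. Finally, we prove the conjectured growth rate $\eta(\eta-1)$, with bounded error, whenever annular Khovanov homology detects the wrapping number of $K$. This includes every family with $\eta-\omega\le4$.

## 1. Introduction

Let $K$ be an oriented knot in $V=D^2\times S^1$, the exterior of an unknot $U\subset S^3$. Giving $V$ $n$ right-handed full twists turns $K$ into a knot $K_n\subset S^3$. For example, the satellites with fixed pattern, fixed companion and varying framing form such a family.

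The *wrapping number* $\eta$ and *winding number* $\omega\ge0$ are the least geometric and the algebraic intersection numbers of $K$ with a meridian disc. We assume $\eta\ge2$, since otherwise $K_n$ does not depend on $n$. The family is *coherent* if $\eta=\omega$.

Write $b$ for braid index and $c$ for crossing number. Throughout, $C$ and $O(1)$ denote bounds depending only on $(V,K)$. Baker and Motegi [BM, proofs of Theorems 3.2 and 4.1] showed that
$$b(K_n)\le \tfrac12(\eta-\omega)|n|+C,\qquad c(K_n)\le \eta(\eta-1)|n|+C.\tag{1}$$
Their *Stable Braid Index Conjecture* and *Stable Crossing Number Conjecture* say that these growth rates are exact. The *weak* forms say that $c(K_n)$ always grows linearly, and that $b(K_n)$ does so in non-coherent families.

### Previous results

Let $x$ be the Thurston norm of the class of the punctured meridian disc in $V\setminus N(K)$. For coherent families $x=\eta-1$, and otherwise $\omega+1\le x\le\eta-1$ [BM, Lemma 2.2].

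Baker and Motegi proved both conjectures for coherent families, and for $(\eta,\omega)=(2,0)$ under a hypothesis on HOMFLYPT polynomials. In general they proved $\liminf c(K_n)/n\ge\omega x$, which gives nothing when $\omega=0$. The dependence of the braid index of a non-coherent satellite on its framing was studied earlier by Birman–Menasco [BiM] and Nutt [Nu]. Diao and Morton [DM] determined it for reverse parallels of alternating knots. To our knowledge, both weak conjectures were open.

### New results

**Theorem A.** *For every twist family, $b(K_n)=\frac12(\eta-\omega)|n|+O(1)$.*

This comes from a result in contact topology. Let $\overline{tb}$ and $\overline{sl}$ be the maxima of $tb$ and of $tb+|rot|$ over Legendrian representatives in the standard $S^3$. The latter is the maximal self-linking number.

**Theorem B.** *For $n\ge0$, both $\overline{tb}(K_n)$ and $\overline{sl}(K_n)$ equal $(\omega^2-\eta)n+O(1)$.*

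Let $\kappa$ be the largest annular degree in which the annular Khovanov homology $AKh(K;\mathbb F_2)$ of [APS] is nonzero. One always has $\kappa\le\eta$.

**Theorem C.** *For every twist family,*
$$c(K_n)\ \ge\ \max\{\kappa(\kappa-1),\ \eta-\omega\}\,|n|-C .$$
*Moreover $\kappa(\kappa-1)\ge x(x+1)\ge2$. In particular, the Weak Stable Crossing Number Conjecture holds.*

**Theorem D.** *If $\kappa=\eta$, then $c(K_n)=\eta(\eta-1)|n|+O(1)$. We have $\kappa=\eta$ in each of the following cases.*

1. *$x\ge\eta-3$. This includes all families with $\eta-\omega\le4$, and so all families with $\eta\le5$.*
2. *The annular Kauffman bracket of $K$ has degree $\eta$. By [HP], this includes all $K$ with an adequately wrapped diagram.*
3. *$K$ is the satellite of a knot $k\subset V$ with pattern $Q$, and both $k$ and $Q$ satisfy $\kappa=\eta$.*

*In case 3, if $Q$ has wrapping number $\eta_Q\ge2$, then $c(K_n)-\eta_Q^2\,c(k_n)\to\infty$ as $|n|\to\infty$.*

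The last statement is the strongest form of the Satellite Crossing Number Conjecture for these highly twisted satellites. It was known when $k$ and $Q$ are both coherent [BM, Corollary 1.4].

We do not prove the Stable Crossing Number Conjecture in full. Theorem D reduces it to Grigsby's categorified wrapping conjecture over $\mathbb F_2$, which asserts $\kappa=\eta$ (see [Ma]). The analogous conjecture for the Kauffman bracket was recently disproved by Ren [Re]. His example has $\eta=4$, so case 1 covers it.

To prove Theorem B, we assemble the dividing curves on a fixed system of discs into normal surfaces. This idea comes from the finiteness theorem of Colin, Giroux and Honda [CGH], and Lemma 2.3 plays the role of their holonomy lemma. The new point is an Euler characteristic formula, Lemma 2.5. It forces about $2n$ of these surfaces to be meridian *discs*, which is why the wrapping number appears and not a Thurston norm.

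## 2. An upper bound for the self-linking number

### 2.1. Notation and tools

Put $M=V\setminus N(K)$ and $T=\partial V=\mathbb R^2/\mathbb Z^2$. Let $m=(1,0)$ be the meridian of $V$ and $\ell=(0,1)$ its longitude, with $m\cdot\ell=1$. Identify $M$ with the exterior of $K_n\cup U$. Then $m$ is the Seifert longitude of $U$, and $\ell-nm$ is its meridian. Let $\lambda$ be the longitude of $K$ homologous in $M$ to $\omega\ell$. It has framing $n\omega^2$ on $K_n$.

Fix $n\ge1$. Among Legendrian links $\Lambda\cup U$ of type $K_n\cup U$ with $tb(\Lambda)+|rot(\Lambda)|=\overline{sl}(K_n)$, choose one maximizing $tb(\Lambda)+tb(U)$. Destabilization does not decrease $tb+|rot|$. Hence neither component destabilizes in the complement of the other. Write
$$tb(U)=-j,\qquad tb(\Lambda)=n\omega^2+t .$$
Bennequin's inequality gives $j\ge1$.

**Proposition 2.1.** *For large $n$ we have $j=1$, $\ t\le-\eta n+C$ and $|rot(\Lambda)|\le C$.*

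We use standard convex surface theory [Gi, H1], including Legendrian realization and the following facts.

**(F1) Giroux's criterion.** In a tight manifold, a convex sphere has connected dividing set. On any other convex surface, no dividing curve bounds a disc.

**(F2) Edge rounding** [H1]. Suppose two convex faces of a region meet along a Legendrian corner. Then the endpoints of their dividing sets alternate along it. After rounding, and seen from outside the region, a dividing arc that reaches the corner turns right and joins the next endpoint.

**(F3) Bypasses** [H1, H2]. Draw an attaching arc vertically, meeting three horizontal dividing arcs. Label their left and right ends $L_i,R_i$, with $i=1,2,3$ from bottom to top. A bypass replaces these three arcs by
$$\{L_1L_2,\ L_3R_1,\ R_2R_3\}\quad\text{or}\quad\{R_1R_2,\ R_3L_1,\ L_2L_3\},\tag{2}$$
according as it is attached on the viewer's side or on the far side. If the move leaves the dividing set unchanged up to isotopy, the bypass exists. This is Honda's right-to-life principle.

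**(F4) Twist number lemma** [H1, EH]. Suppose a bypass is attached to the outside of a standard neighbourhood of a Legendrian knot $L$. Suppose its attaching arc lies on a straight curve of slope at least $tb(L)+1$, measured in meridians per Seifert longitude. Then $L$ destabilizes in the union of the neighbourhood and the bypass.

### 2.2. A fixed decomposition of $M$

The choices in this subsection depend only on $(V,K)$.

Choose a connected graph $G\subset M$ such that $H=M\setminus N(G)$ is a handlebody. We require $G$ to have one endpoint on each boundary torus and all other vertices trivalent. To obtain it, take a tunnel system and slide its arcs over one another. The surface $\Sigma=\partial H$ is the union of:

- the torus $T$ minus a small square centred at the origin, denoted $T^\circ$;
- annuli called *tubes*: one around each edge of $G$, and one more, $A_K\subset\partial N(K)$, whose core is a meridian of $K$;
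- pairs of pants: one at each trivalent vertex, and the remainder of $\partial N(K)$.

The core of each tube bounds a disc in $N(G)\cup N(K)$. This disc meets $K$ once if the tube is $A_K$, and misses $K$ otherwise. In each pair of pants, fix three disjoint *seams* joining the three pairs of boundary circles.

Choose a union $D$ of disjoint discs cutting $H$ into a ball $B$. After an isotopy, using finger moves if necessary:

- $\partial D$ meets each tube in a nonempty family of product arcs;
- $\partial D$ meets $T^\circ$ in arcs made of horizontal and vertical segments, and these arcs cut $T^\circ$ into discs.

Call the product arcs and the segments *sides*. They cut $T^\circ$ and the tubes into polygons, the *surface cells*.

The sphere $\partial B$ consists of the surface cells, two copies of $D$, and pieces of pants. The components of the two copies of $D$ are the *disc cells*. Each side appears twice on $\partial B$. From now on, *edge* means one of these copies. Each edge separates a surface cell from a disc cell.

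### 2.3. Positioning the contact structure

Identify $M$ with the complement of standard neighbourhoods of $\Lambda$ and $U$. We may assume that the dividing set of $T$ consists of two equally spaced straight curves, one passing through the origin. Orient them in parallel, so that their total class is
$$2\big((1+jn)m-j\ell\big).\tag{3}$$
Shrink the square until it meets these curves in a single segment. Do this by a product of two circle diffeomorphisms, applied also to $\partial D$. The sides stay horizontal or vertical, and the combinatorics is unchanged.

Make $G$ Legendrian, with endpoints on the dividing sets, and remove its standard neighbourhood. Then $\Sigma$ is convex. After an isotopy supported in the pants and tubes, its dividing set $\Gamma$ consists of:

- the straight curves above, in $T^\circ$;
- the three fixed seams, in each pair of pants;
- two parallel helices, in each tube.

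The helices in $A_K$ make $t+O(1)$ turns, counted positively when right-handed. We take $\Gamma$ in general position with respect to the sides.

**Lemma 2.2.** *We may assume that no bypass in $H$ is attached along an arc parallel to part of a side.*

*Proof.* Sides in $T^\circ$ have slope $0$ or $1/n$ with respect to $U$. A bypass along one would destabilize $U$, by (F4).

Now consider a tube, viewed from $H$. If its helices are right-handed, then $R_1$ is joined to $L_3$ around the back of the tube. By (2), the bypass creates a closed dividing curve parallel to the core. A Legendrian realization of a parallel curve then bounds an overtwisted disc, which is impossible.

If the helices are left-handed, (2) shows that the bypass removes one full turn. In $A_K$ this would destabilize $\Lambda$. In any other tube, attach the bypass and replace $H$ by the smaller handlebody. This preserves the description of $\Gamma$ and reduces the number of turns, so the process stops. ∎

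Legendrian realize $\partial D$; this is possible because $\Sigma\setminus\partial D$ is connected. Make $D$ convex, with dividing set $\Gamma_D$. Cut along $D$ and round the corners. By (F1), the resulting dividing set $\Gamma_B\subset\partial B$ is a single circle. We always view $\partial B$ from outside $B$.

Push each edge slightly into its surface cell. Then $\Gamma_B$ crosses it once for each point of $\Gamma$ on the corresponding side.

**Lemma 2.3.** *Let $v_1,\dots,v_r$ be the points of $\Gamma_B$ on an edge, in order along the edge. Consider two successive crossings of this edge by $\Gamma_B$, other than the pairs $\{v_1,v_2\}$ and $\{v_{r-1},v_r\}$. They have the same direction, and the second lies two places to the traveller's right of the first.*

*Proof.* Draw the edge pointing upward, and label the ends of the arcs through $v_{i-1},v_i,v_{i+1}$ as in (F3). The rest of $\Gamma_B$ joins these six ends by three disjoint arcs. Since $\Gamma_B$ is connected, these arcs form one of the two matchings in (2).

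Suppose they form the first. Then the bypass move from the far side keeps the dividing set connected. By (F3) this bypass exists in $B$, contrary to Lemma 2.2.

So they form the second. Thus, on leaving $v_i$ to the left, $\Gamma_B$ meets $v_{i+1}$ before $v_{i-1}$. Orient $\Gamma_B$ to cross leftward at the even points, and hence rightward at the odd points. By induction on $i$, the cyclic order along $\Gamma_B$ is
$$v_2,\ v_4,\ v_6,\ \dots,\ v_5,\ v_3,\ v_1 .$$
This is the assertion. ∎

### 2.4. Normal surfaces

A point of $\Gamma$ or $\Gamma_D$ on a side is *deep* if that side has at least two points of $\Gamma$ in each direction from it. A dividing arc in a cell is *good* if both its ends are deep. The seams are fixed, and the points of $\Gamma$ and $\Gamma_D$ alternate along $\partial D$. Hence all but $O(1)$ arcs are good.

By Lemma 2.3, a good arc joins two different edges. Its *type* is its cell together with this pair of edges. An arc lying between two good arcs of one type is again good, and so has the same type. Thus the good arcs of each type form a parallel family with consecutive endpoints.

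A *normal curve* is a simple closed curve on $\partial B$ that crosses each edge at most once and is made of arcs parallel to good arcs. Its *type* is the set of types of its arcs. The number of possible types is at most a constant $\nu$. A *normal surface* is a properly embedded surface in $H$ that meets $B$ in discs bounded by normal curves.

**Lemma 2.4.** *There are connected normal surfaces $F_i$, each made of $O(1)$ discs, and real numbers $a_i\ge0$ with the following property. For every arc type $\alpha$, the number of good arcs of type $\alpha$ is*
$$\sum_i a_i\cdot\#\{\text{arcs of type }\alpha\text{ in }F_i\}+O(1).$$

*Proof.* Regard the corner steps of (F2) as parts of the arcs in the disc cells. Deleting everything except the good arcs from $\Gamma_B$ leaves $O(1)$ strands. No strand passes through the first or last point of an edge, so Lemma 2.3 applies along strands without exception.

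A *loop* is a part of a strand between successive crossings of one edge. Close it up along that edge. The result is a simple closed curve that crosses any given edge always in the same direction. On a sphere, such a curve crosses each edge at most once. So it is a normal curve.

Walk along each strand. At a crossing of an edge that the strand crosses again, cut off a loop and continue from its end. At any other crossing, discard the next arc. We discard at most one arc per edge per strand. So all but $O(1)$ good arcs are partitioned into loops.

Call a type of normal curve *frequent* if more than $6\nu^2$ of these loops have that type. Discard the $O(1)$ loops of other types.

We claim that the frequent types have pairwise disjoint representatives. Two closed-up loops meet only if one of them contains a point of $\Gamma_B$ on the closing segment of the other. Each closing segment has three such points, and they lie on at most six loops in total. Choose one loop of each frequent type, independently and uniformly. The expected number of intersecting pairs is less than $1$, which proves the claim.

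Consequently, any nonnegative integer combination of frequent types bounds disjoint discs in $B$. These discs glue to a normal surface provided the *matching equations* $Ay=0$ hold. Here $y$ is the vector of multiplicities, and the equations say that each arc type occurs equally often in the two copies of $D$.

Let $w$ count our loops by frequent type. Both copies of $D$ carry the same dividing set, so $\|Aw\|=O(1)$. Hoffman's lemma [Ho] says that, for a fixed matrix $A$, every $w\ge0$ is within a constant times $\|Aw\|$ of the cone $\{y\ge0: Ay=0\}$. This cone is generated by finitely many integer vectors. By passing to components, we may take these to represent connected surfaces $F_i$. Only finitely many matrices $A$ can occur, so all the bounds are uniform. ∎

### 2.5. An Euler characteristic formula

Let $F$ be a normal surface. Each component of $\partial F$ either lies in $T^\circ$ or is a core of a tube. Orient the components in $T^\circ$ in the direction of $\Gamma$. This is consistent, because $\Gamma$ crosses each side there in one direction.

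Let $pm+u\ell$ be the total class of these components. Let $z_+$ and $z_-$ count the components of $\partial F$ in tubes with right-handed and left-handed helices, respectively.

**Lemma 2.5.** $\quad\chi(F)=jp+(1+jn)u+z_+-z_-$.

*Proof.* On each side that meets $\Gamma$, choose a coordinate in which the points of $\Gamma$ are consecutive integers, one of them $0$, and the points of $\Gamma_D$ are half-integers. When a path crosses a side, define its *height* there to be this coordinate, with the sign chosen so that it increases to the traveller's right.

The *drift* of a good arc is its final height minus its initial height. It depends only on the type of the arc, since the arcs of one type have consecutive endpoints. It does not depend on the direction of travel. It changes sign when the orientation of the cell is reversed. For a curve made of arcs of these types, let $d$ be the sum of their drifts.

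*Normal curves.* Every normal curve used in Lemma 2.4 has the type of a loop. We apply the present lemma only to surfaces built from these types, and assume that $F$ is one. Suppose a loop has $k$ arcs in disc cells. It passes $2k$ corners, and by (F2) it moves $\frac12$ to the right at each. By Lemma 2.3, its total displacement to the right is $2$. Hence $d=2-k$.

Sum this over the discs of $F$. The two copies of $D$ have opposite orientations in $\partial B$, so the drifts of the arcs in disc cells cancel. Therefore
$$d(\partial F)=\sum_{\text{discs}}(2-k)=2\chi(F).\tag{4}$$

*Curves in $T^\circ$.* Let $\theta$ be the constant 1-form on $T$ that vanishes along $\Gamma$ and has integral $1$ from each strand of $\Gamma$ to the next strand on its left. Extend a good arc along its two sides to their points of coordinate $0$. The integral of $\theta$ over the extended path equals the drift of the arc.

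These paths concatenate. So a boundary curve $\gamma\subset T^\circ$ has $d(\gamma)=\int_\gamma\theta$, which is the intersection number of the class (3) with $\gamma$. The total contribution of $T^\circ$ is therefore $2(jp+(1+jn)u)$.

*Cores of tubes.* Seen from outside its tube, a left-handed helix moves two places to the right in one turn. The orientation of $\partial H$ corresponds to the view from inside the tube. So the core has $d=-2$ in the left-handed case and $d=2$ in the right-handed case.

Substituting these values in (4) gives the formula. ∎

As the proof specifies, Lemma 2.5 concerns normal surfaces built from loop types. All the $F_i$ are of this kind.

### 2.6. Proof of Proposition 2.1

Apply Lemma 2.5 to the surfaces $F_i$, writing $p_i,u_i$ for their coefficients. The numbers $\chi(F_i)$, $p_i$ and $z_\pm(F_i)$ are $O(1)$. Hence $(1+jn)|u_i|\le C(j+1)$, and so $u_i=0$ for large $n$.

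Cap off the boundary curves of $F_i$ in the tubes by disjoint discs. This gives a connected, properly embedded surface $\widehat F_i\subset V$ with
$$\chi(\widehat F_i)=jp_i+2z_+(F_i).$$
If $p_i>0$, then $\widehat F_i$ has nonempty boundary and positive Euler characteristic. It is therefore a disc, and
$$j=p_i=1,\qquad z_+(F_i)=0.$$
So $\widehat F_i$ is a meridian disc of $V$, and it meets $K$ at least $\eta$ times. Thus $F_i$ has at least $\eta$ boundary curves in $A_K$, and the helices of $A_K$ are left-handed.

Next we count these discs. The $m$-coordinate of a closed curve on $T$ is the integral of $dx_1$ over it, where $x_1$ is the first coordinate. Compute this integral arc by arc, using the extended paths from the proof of Lemma 2.5. Each good arc contributes a bounded amount that depends only on its type. The other $O(1)$ arcs of $\Gamma$ contribute $O(1)$ in total. Lemma 2.4 and (3) now give
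$$\sum_i a_ip_i=2(1+jn)+O(1).$$
For large $n$, some $p_i$ is therefore positive. Hence $j=1$, and $\sum_{p_i>0}a_i\ge2n-C$.

By Lemma 2.4 again, $\Gamma$ meets each side in $A_K$ at least $2\eta n-C$ times. The two helices there are left-handed and make $t+O(1)$ turns. Thus
$$t\le-\eta n+C .$$

It remains to bound the rotation number. Fix, independently of $n$, a connected oriented surface $S\subset M$ bounded by $\lambda$ and $\omega$ copies of $-\ell$. Make its boundary curves Legendrian rulings, and make $S$ convex. For large $n$, each boundary curve carries at least four endpoints of the dividing set.

A boundary-parallel dividing arc would give a bypass. By (F4) and $t<0$, this would destabilize $\Lambda$ or $U$. So there is no such arc.

For each region $\Omega$ cut out by the dividing set, let $e(\Omega)$ be the number of arcs in $\Omega\cap\partial S$. By the previous paragraph and (F1), $\chi(\Omega)-e(\Omega)/2\le0$. These numbers sum to $\chi(S)$. The positive and negative regions have the same total $e$, so
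$$|\chi(S_+)-\chi(S_-)|\le-\chi(S).$$

The difference $\chi(S_+)-\chi(S_-)$ is the total rotation number of $\partial S$ [Ka]. A ruling curve that runs $a$ times along a Legendrian knot $L$ has rotation number $a\cdot rot(L)$ [EH]. So the difference equals $rot(\Lambda)-n\omega\cdot rot(U)$. Since $tb(U)=-1$, Bennequin's inequality gives $rot(U)=0$. Hence $|rot(\Lambda)|\le-\chi(S)$. ∎

## 3. Proofs of Theorems A and B

Let $n\ge0$, and write $K_n^*$ for the mirror image of $K_n$. Proposition 2.1 gives
$$\overline{sl}(K_n)\le(\omega^2-\eta)n+C.\tag{5}$$

If $\omega\ge1$, then $K$ is homotopic in $V$ to the $(\omega,1)$-cable of the core. So a fixed number of crossing changes turns every $K_n$ into the torus knot $T(\omega,n\omega+1)$. If $\omega=0$, a fixed number of crossing changes unknots every $K_n$.

Rasmussen's invariant $s$ changes by at most $2$ under a crossing change, so $s(K_n^*)=-\omega(\omega-1)n+O(1)$ [Ra]. The inequality $\overline{sl}\le s-1$ [Pl] gives
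$$\overline{sl}(K_n^*)\le-\omega(\omega-1)n+C.\tag{6}$$

A closed $b$-braid with exponent sum $e$ has self-linking number $e-b$, and its mirror image has self-linking number $-e-b$. Hence
$$-2b(K_n)\le\overline{sl}(K_n)+\overline{sl}(K_n^*).\tag{7}$$
Together, (5)–(7) give $2b(K_n)\ge(\eta-\omega)n-C$. With (1), this proves Theorem A for $n\ge0$. For $n<0$, apply the result to the mirror image of $(V,K)$.

Conversely, (1), (6) and (7) give $\overline{sl}(K_n)\ge(\omega^2-\eta)n-C$. Finally, $\overline{sl}(K_n)\ge\overline{tb}(K_n)\ge tb(\Lambda)\ge\overline{sl}(K_n)-C$ by Proposition 2.1. This proves Theorem B. ∎

## 4. Proof of Theorem C

All homology now has coefficients in $\mathbb F_2$. We bound the crossing number by a combination of Khovanov gradings that does not depend on orientations. We then show that the top annular homology survives twisting. The second step is in the spirit of the stabilization results of Stošić [St] and Rozansky [Ro].

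### 4.1. A lower bound for crossing number

Let $\mathcal D$ be a link diagram with $n_+$ positive and $n_-$ negative crossings. A generator of its Khovanov complex is a state whose circles are labelled $+$ or $-$. Let $r$ be its number of 1-smoothings, and $\tau$ the number of $+$ labels minus the number of $-$ labels. Its gradings are $h=r-n_-$ and $q=\tau+r+n_+-2n_-$. Therefore
$$q-3h=c(\mathcal D)+\tau-2r,\tag{8}$$
which does not depend on the orientation of the link.

**Lemma 4.1.** *If $J$ is a knot and $Kh^{h,q}(J)\ne0$, then $q-3h\le c(J)+1$.*

*Proof.* We show that the homology of a connected diagram is supported in $\tau\le r+1$. This is familiar from the spanning tree model [We]. The lemma then follows from (8) and $r\ge0$.

If some crossing has two connected smoothings, use the skein exact sequence and induction on the number of crossings. Otherwise every crossing is nugatory, and the diagram represents the unknot. Then $h=0$ and $q=\pm1$, so $\tau=r-n_+\pm1\le r+1$. ∎

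### 4.2. Modules over the annular cobordism category

Let $\mathcal A$ be Bar-Natan's graded category for the annulus [BN]. Its objects are crossingless multicurves. Its morphisms are linear combinations of dotted cobordisms in the thickened annulus, modulo the sphere, double-dot and neck-cutting relations. Let $O_k$ consist of $k$ parallel cores.

Every object is isomorphic to a direct sum of grading shifts of some $O_k$. Neck-cutting reduces cobordisms to incompressible ones. So the morphisms between the $O_k$ are spanned by dotted surfaces of the form $S^1\times(\text{crossingless matching})$; see [GLW].

Restrict to the objects $O_k$ with $k\le\eta$ and $k\equiv\eta\pmod2$. A *module* is a graded linear functor from these objects to finite-dimensional vector spaces. Equivalently, it is a graded module over the finite-dimensional algebra $\bigoplus\mathrm{Hom}(O_k,O_{k'})$.

Let $S$ be a simple module, and let $k$ be least with $S(O_k)\ne0$. Modulo morphisms that factor through smaller objects, $\mathrm{End}(O_k)$ is generated by commuting dots of square zero. Hence $S(O_k)$ is one-dimensional, and $S$ is determined by $k$ up to a grading shift. Call it $S_k$, normalized so that $S_k(O_k)$ lies in degree $0$.

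Present $K$ as the annular closure of an $(\eta,\eta)$-tangle diagram $\mathcal T$ with $c_0$ crossings. Let $X$ be its cube of resolutions, a complex over $\mathcal A$ in homological degrees $0\le s\le c_0$. Each module $N$ gives a complex $N(X)$, and $N\mapsto N(X)$ is exact.

**Lemma 4.2.** *There is an integer $s_0$, depending only on $\mathcal T$, with the following property. Let $N$ be a module with $N(O_k)=0$ for all $k<\kappa$. Then:*

1. *$H^s(N(X))=0$ for $s<s_0$.*
2. *If $N(O_\kappa)=0$, then $N(X)$ is acyclic.*
3. *If $N(O_\kappa)\ne0$, then $H^{s_0}(N(X))$ is nonzero in a quantum degree within $O(1)$ of a degree occurring in $N(O_\kappa)$.*

*Proof.* The part of the annular TQFT in annular degree $k\ge0$ is a module $W_k$, and $W_k(X)$ computes $AKh^k(K)$. This module vanishes on $O_{k'}$ for $k'<k$ and is one-dimensional on $O_k$. So its composition factors are one copy of $S_k$ and shifts of various $S_{k'}$ with $k'>k$.

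By downward induction, $S_k(X)$ is acyclic for $k>\kappa$. It follows that $S_\kappa(X)$ has homology $AKh^\kappa(K)\ne0$. Let $s_0$ be the lowest homological degree of this homology.

All composition factors of $N$ are shifts of modules $S_k$ with $k\ge\kappa$. This gives 1 and 2.

For 3, take a composition series of $N$. Let $N'$ be its first term whose top factor is a shift of $S_\kappa$. The shift is a degree occurring in $N(O_\kappa)$, and $H(N'(X))$ is the same shift of $H(S_\kappa(X))$. Applying 1 to $N/N'$ shows that $H^{s_0}(N'(X))$ injects into $H^{s_0}(N(X))$. ∎

### 4.3. Twisting

Assume $\kappa\ge2$ and $2n>c_0$. Embed the annulus in $\mathbb R^3$ as an unknotted band with $n$ right-handed full twists. Orient each multicurve as the boundary of the black region in its checkerboard colouring, with the inner boundary of the annulus white.

Multicurves and cobordisms now become oriented links and link cobordisms. Khovanov homology over $\mathbb F_2$ is functorial and satisfies the local relations [Ja, BN]. So its part in homological degree $h$ defines a module $N^h$.

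The object $O_k$ becomes the torus link $T(k,kn)$ with alternating orientations. Counting the negative crossings of its standard diagram shows that $N^h(O_k)=0$ for
$$h<h_k:=-2n\lfloor k/2\rfloor\lceil k/2\rceil .$$
Degree $h_k$ comes from the all-0 state, which has $k$ circles. The generator with every label $-$ is a cycle, since every saddle out of this state is a merge. Hence $N^{h_k}(O_k)\ne0$. By (8), all classes in this group satisfy
$$q-3h=k(k-1)n+O(1).\tag{9}$$
Note also that $h_k\ge h_\kappa+2n$ for $k\le\kappa-2$.

Let $\mathcal D_n$ be the diagram of $K_n$ obtained by closing up $\mathcal T$ followed by $n$ full twists. Filter its Khovanov complex by the number $s$ of 1-smoothings in $\mathcal T$. For every resolution of $\mathcal T$, the checkerboard orientation makes the $\eta$ twisted strands alternate. So all resolutions have the same grading normalization.

Up to an overall shift, we obtain a spectral sequence
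$$E_2^{s,h}=H^s(N^h(X))\ \Longrightarrow\ Kh(K_n).$$
Its differential $d_p$ has bidegree $(p,1-p)$ and vanishes for $p>c_0$.

Lemma 4.2 applies to $N^h$ whenever $h<h_\kappa+2n$. It shows that:

- the rows with $h<h_\kappa$ vanish;
- $E_2^{s,h}=0$ when $s<s_0$ and $h<h_\kappa+2n$;
- $E_2^{s_0,h_\kappa}\ne0$.

So no differential enters or leaves $E_2^{s_0,h_\kappa}$.

By (8), the value of $q-3h$ on a generator of $\mathcal D_n$ exceeds its value in the corresponding resolved diagram by $c_0-2s=O(1)$. Lemma 4.2(3) and (9) therefore give a nonzero class in $Kh(K_n)$ with $q-3h=\kappa(\kappa-1)n+O(1)$. Lemma 4.1 yields
$$c(K_n)\ge\kappa(\kappa-1)n-C.$$
Mirroring preserves $\kappa$, so the same bound holds with $|n|$ in place of $n$ for negative $n$.

The bound $c(K_n)\ge(\eta-\omega)|n|-C$ follows from Theorem A and Ohyama's inequality $c\ge2b-2$ [Oh].

Finally, call a connected oriented surface $S\subset V$ *meridional* if its boundary is one meridian. Xie and Zhang [XZ], using Xie's spectral sequence [Xi], proved that $AKh(K;\mathbb C)$ is nonzero in annular degree $\min_S\,(2g(S)+|S\cap K|)$, the minimum being over meridional surfaces. This minimum is at least $x+1$. By universal coefficients, $\kappa\ge x+1\ge2$. This completes the proof of Theorem C. ∎

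## 5. Proof of Theorem D

The first assertion follows from Theorem C and (1). Case 2 holds because the annular Kauffman bracket is the graded Euler characteristic of $AKh$.

For a $(k,k)$-tangle $\mathcal T$, let $\Phi(\mathcal T)$ be the annular Khovanov homology of its closure in annular degree $k$. Only resolutions without turnbacks contribute to it. Hence
$$\Phi(\mathcal T\mathcal T')\cong\Phi(\mathcal T)\otimes\Phi(\mathcal T'),\tag{10}$$
and adding trivial parallel strands beside $\mathcal T$ does not change $\Phi$.

### Case 1

We use the double branched cover, following Grigsby's proposed approach to her conjecture (see [Ma]).

A meridional disc meets $K$ at least $\eta$ times. A meridional surface $S$ of genus $g\ge1$ satisfies $2g-1+|S\cap K|\ge x\ge\eta-3$. So every meridional surface satisfies
$$4g(S)+|S\cap K|\ge\eta.\tag{11}$$
We show that (11) implies $\kappa=\eta$.

Removing local knots from $K$ preserves (11). It changes neither $\eta$ [BM, Claim 3.5] nor $\kappa$ [GN, Lemma 3.5]. So we may assume there are none.

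Let $\pi:Y\to V$ be a double cover branched along $K$, with covering involution $\iota$. By the equivariant sphere and loop theorems, $Y$ is irreducible and boundary-irreducible. Let $P$ be a meridian disc meeting $K$ in $\eta$ points. Its preimage $\widetilde P$ is connected, with $\chi(\widetilde P)=2-\eta$. We claim that $\widetilde P$ minimizes the Thurston norm.

Lift to $Y$ a triangulation of $V$ having $K$ in its 1-skeleton. Call a surface *taut* if it is incompressible, boundary-incompressible and norm-minimizing, and no nonempty union of its components is null-homologous. Tollefson and Wang [TW, §3] show that two least-weight taut normal surfaces in the same class are compatible, and that their normal sum is a taut surface in twice that class. Here "normal" has its usual meaning for triangulations.

Apply this to such a surface $F$ in the class $[\widetilde P]$ and to $\iota F$. Their sum has invariant normal coordinates, so it equals $\pi^{-1}(S)$ for a surface $S\subset V$. The involution preserves its orientation, since the components on which the orientation changed would form a null-homologous union. So $S$ is oriented, and $[S]=2[P]$.

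A connected oriented surface in $V$ represents $0$ or $\pm[P]$. Hence at least two components $S_1,S_2$ of $S$ represent $[P]$. Attaching discs and annuli near $\partial V$ makes each $S_i$ meridional without decreasing its Euler characteristic. By (11),
$$-\chi(\pi^{-1}(S_i))=|S_i\cap K|-2\chi(S_i)\ge\eta-2 .$$
So $2[\widetilde P]$ has norm at least $2(\eta-2)$, which proves the claim.

The surface $\widetilde P$ is also incompressible. For $\eta\ge3$ this follows from the claim, and for $\eta=2$ from the boundary-irreducibility of $Y$. Thus cutting $Y$ along $\widetilde P$ gives a taut balanced sutured manifold. Its sutured Floer homology is nonzero, by Juhász [Ju].

This sutured manifold is the double branched cover of the tangle $\mathcal T$ obtained by cutting $K$ along $P$. Grigsby and Wehrli [GW1, GW2] construct a spectral sequence from $\Phi$ of the mirror image of $\mathcal T$ to this sutured Floer homology. Hence $\kappa=\eta$.

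If $\eta-\omega\le4$, then either the family is coherent or $x\ge\omega+1\ge\eta-3$. Since $\eta\equiv\omega\pmod2$, this covers all $\eta\le5$.

### Case 3

Cut $k$ and $Q$ along minimal meridian discs to obtain tangles $\mathcal T_k$ and $\mathcal T_Q$. Let $\mathcal T'$ consist of $\eta_Q$ parallel copies of $\mathcal T_k$, with the framing used to form the satellite. Its closure is a link with $\eta_Q$ components, each isotopic to $k$.

Martin's rank inequality [Ma, Corollary 3.2] says that, in each annular degree, the dimension of $AKh$ of a link is at least that of the tensor product of $AKh$ of its components. Hence $\Phi(\mathcal T')\ne0$.

Now $K$ is the closure of the product of $\mathcal T'$ with the tangle formed by placing $\mathcal T_Q$ beside $(\eta_k-1)\eta_Q$ trivial strands. By (10), $AKh(K)$ is nonzero in annular degree $\eta_k\eta_Q$. Thus $\kappa=\eta=\eta_k\eta_Q$.

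Combining the first assertion of the theorem with (1) for $k$ gives
$$c(K_n)-\eta_Q^2\,c(k_n)\ \ge\ \eta_k\eta_Q(\eta_Q-1)\,|n|-C,$$
where $C$ depends on $k$ and $Q$. This tends to infinity when $\eta_Q\ge2$. ∎
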